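\documentclass[12pt, leqno]{article}
\usepackage{amssymb,amsmath}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title{A short proof of the character formula\\ for simple weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grantcharov expressed the character of a simple weight module over a
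classical Lie superalgebra of type I, or over ${\bf W}(n)$, through
composition multiplicities of Verma modules. We give a short proof of his
formula. Each weight multiplicity is the rank of a Shapovalov matrix whose
entries are polynomial in a twisting parameter. This rank is periodic under
a root lattice, so it is constant, and the formula follows by taking a limit
in the character of a highest weight module. The proof applies to
finite-dimensional $\Z$-graded Lie superalgebras whose component of degree
zero is a reductive Lie algebra acting semisimply.
\end{abstract}

Key words (2020 MSC): Primary 17B10, Secondary 17B66.

\section{Introduction}

Let $\fg$ be a reductive Lie algebra, a classical Lie superalgebra of type I,
or ${\bf W}(n)$. A simple weight $\fg$-module with finite multiplicities is
the simple quotient $L_\fp(S)$ of a parabolically induced module $M_\fp(S)$,
where $S$ is a simple torsion-free module over a reductive Lie algebra $\fa$
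(\cite{F}, \cite{DMP}, \cite{G}). Mathieu \cite{M} showed that such an $S$ is
a twisted localization of a highest weight module $L_\fa(\lambda)$. Starting
from these parameters, the main theorem of Grantcharov's paper \cite{G} writes
$\ch L_\fp(S)$ as an explicit combination of characters of induced modules.
The purpose of this note is to simplify the proof of that theorem.

The established method is to localize $\fg$-modules and to prove that twisted
localization commutes with $M_\fp$ and $L_\fp$; see Lemma 13.2 in \cite{M},
Section 2 of \cite{G}, and Proposition 3.29 in \cite{DG}. The proof in
\cite{G} then transports composition series. For this it constructs series
adapted to the localization, and it uses Mathieu's description of the
reducible members of a coherent family to see that simple factors stay simple
or vanish. For affine Lie algebras of type $A$, Kawasetsu \cite{Ka} takes a
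shorter route, applying the exact localization functor directly to a
character identity.

Here no $\fg$-module is localized, so none of the commutation results is
needed. Neither do we need to know which localized modules are simple. In
their place we use the fact that a polynomial matrix whose rank is periodic
under a Zariski dense lattice has constant rank. This gives
Proposition~\ref{rank}, which for Lie algebras is a form of Theorem 13.3 in
\cite{M}. The closest antecedent of the method is the work of Kawasetsu and
Ridout \cite{KR}. They used a Shapovalov form on coherent families to obtain
limit formulas of the same kind for affine $\mathfrak{sl}(2)$ and
$\mathfrak{osp}(1|2)$. The use of Zariski density in this subject goes back
to \cite{M}.

Section 2 contains the rank argument. Section 3 computes the degrees that
enter the formula. These are due to Mathieu (Theorems 11.4 and 12.2 in
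\cite{M}) and are quoted in \cite{G}; we derive them from standard facts on
highest weight modules. The theorem is proved in Section 4. The
classification results recalled above only explain why it covers all simple
weight modules, and are not used in its proof.

\section{Localization and the Shapovalov Matrix}

\subsection{Notations and Conventions}

We work over an algebraically closed field $K$ of characteristic zero. Let
$\fg=\bigoplus_{n\in\Z}\fg(n)$ be a finite-dimensional graded Lie
superalgebra. We assume that $\fa:=\fg(0)$ is a reductive Lie algebra, that a
Cartan subalgebra $\fh$ of $\fa$ acts semisimply on $\fg$, and that some
$z\in\fh$ acts on each $\fg(n)$ by $n$. Such a $z$ can always be adjoined; see
the last remark of the paper. Put
$$
\fu:=\bigoplus_{n>0}\fg(n),\qquad \fu^-:=\bigoplus_{n<0}\fg(n),\qquad
\fp:=\fa\oplus\fu .
$$
Let $Q$ be the root lattice of $\fa$. All modules are $\fh$-weight modules,
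$V^\eta$ is the $\eta$-weight space of $V$, and
$\ch V:=\sum_\eta(\dim V^\eta)e^\eta$.

Let $E_n$ be the component of degree $-n$ of $U(\fu^-)$. It is a
finite-dimensional $\fa$-module. By the PBW theorem,
$$
P:=\sum_{n\ge0}\ch E_n=
\prod_{\alpha\ {\rm odd}}(1+e^\alpha)
\prod_{\alpha\ {\rm even}}(1-e^\alpha)^{-1},
$$
where $\alpha$ runs over the roots of $\fu^-$ with multiplicities.

Let $V$ be an $\fa$-module on which $z$ acts by a scalar, and let $\fu$ act
on it by zero. Then
$$
M_\fp(V):=U(\fg)\otimes_{U(\fp)}V=\bigoplus_{n\ge0}E_n\otimes V,
$$
so $\ch M_\fp(V)=P\ch V$. We call $E_n\otimes V$ the {\it $n$-th level}. The
levels are the eigenspaces of $z$, so every submodule is graded by level.
Denote by $L_\fp(V)$ the quotient of $M_\fp(V)$ by the largest submodule that
meets $V$ trivially. It is simple if $V$ is.

Fix a Borel subalgebra $\fb_\fa\supseteq\fh$ of $\fa$. Write $\rho$ for the
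half sum of its roots, $M_\fa(\mu)$ for the Verma modules and $L_\fa(\mu)$ for
their simple quotients. The Verma modules and the simple highest weight
modules of $\fg$ relative to $\fb_\fa\oplus\fu$ are
$M(\mu):=M_\fp(M_\fa(\mu))$ and $L(\mu):=L_\fp(L_\fa(\mu))$.

\subsection{Twisted localization and ranks}

We recall the definition of twisted localization from Section 4 of \cite{M},
for the algebra $\fa$ only. For each root $\alpha$ of $\fa$ choose
$0\ne f_\alpha\in\fa^{-\alpha}$. Let $\Sigma$ be a basis of $Q$ consisting of
roots whose vectors $f_\alpha$ commute. Let $U_\Sigma$ be the Ore localization
of $U(\fa)$ at these vectors, and put $V_\Sigma:=U_\Sigma\otimes_{U(\fa)}V$.
For $x=\sum_{\alpha\in\Sigma}x_\alpha\alpha\in K\otimes Q$, let $\Theta_x$ be
the product of the commuting automorphisms
$$
u\mapsto\sum_{i\ge0}\binom{x_\alpha}{i}(\ad f_\alpha)^i(u)\,f_\alpha^{-i}
\qquad(\alpha\in\Sigma)
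$$
of $U_\Sigma$. The sums are finite, so $\Theta_x(u)$ is polynomial in $x$. One
has $\Theta_x(f_\alpha)=f_\alpha$ for $\alpha\in\Sigma$, and
$\Theta_x(h)=h+x(h)$ for $h\in\fh$. Also $\Theta_{x+y}=\Theta_x\Theta_y$, and
$\Theta_y$ is inner for $y\in Q$. The {\it twisted localization} $\Psi^xV$ is
the space $V_\Sigma$ on which $u$ acts as $\Theta_x(u)$. Thus
\begin{equation}\label{twist}
(\Psi^xV)^{\eta+x}=V_\Sigma^\eta,\qquad\quad
\Psi^{x+y}V\simeq\Psi^xV\quad(y\in Q).
\end{equation}

Put $\gamma:=\sum_{\alpha\in\Sigma}\alpha$ and
$f:=\prod_{\alpha\in\Sigma}f_\alpha$. We call $V$ {\it $\Sigma$-injective} if
$f$ acts injectively on it. In that case $V\subseteq V_\Sigma$, and
$V_\Sigma^\eta$ is the increasing union of the spaces $f^{-s}V^{\eta-s\gamma}$
for $s=0,1,2,\dots$. Hence
\begin{equation}\label{limit}
\dim V_\Sigma^\eta=\lim_{s\to\infty}\dim V^{\eta-s\gamma}.
\end{equation}
If this number is finite, then $V^{\eta-s\gamma}=V_\Sigma^{\eta-s\gamma}$ for
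all large $s$.

Let $U(\fu)_n$ be the component of degree $n$ of $U(\fu)$, and let $E_n'$ be
the dual $\fa$-module. The {\it Shapovalov map} of level $n$ is
$$
\phi_V:E_n\otimes V\longrightarrow\Hom(U(\fu)_n,V)=E_n'\otimes V,\qquad
\phi_V(v)(u):=uv,
$$
where $uv$ is computed in $M_\fp(V)$. The following properties are standard.

\begin{lemma}\label{shap}
The map $\phi_V$ is $\fa$-linear, and its image $I(V)$ is isomorphic to the
$n$-th level of $L_\fp(V)$. In fixed bases of $E_n$ and $E_n'$ it is given by
a matrix $(\phi_{ij})$ over $U(\fa)$ that does not depend on $V$.
\end{lemma}
\noindent{\bf Proof.} Linearity is the identity $a(uv)-[a,u]v=u(av)$ for
$a\in\fa$. If $v$ has level $n$, the submodule $U(\fu^-)U(\fa)U(\fu)v$
generated by $v$ meets $V$ in $U(\fa)U(\fu)_nv$. So $v$ vanishes in $L_\fp(V)$
exactly when $\phi_V(v)=0$. Finally, take bases $u_i^+$ of $U(\fu)_n$ and
$u_j^-$ of $E_n$. The product $u_i^+u_j^-$ has degree zero, so by the PBW
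theorem it is congruent modulo $U(\fg)\fu$ to some $\phi_{ij}\in U(\fa)$. Then
$u_i^+(u_j^-\otimes v)=\phi_{ij}v$ for $v\in V$. \hfill$\square$

\begin{proposition}\label{rank}
Let $V$ be a $\Sigma$-injective $\fa$-module on which $z$ acts by a scalar,
and suppose that $V_\Sigma$ has finite multiplicities. Then for all
$x\in K\otimes Q$ and $\eta\in\fh^*$,
$$
\dim L_\fp(\Psi^xV)^{\eta+x}=\lim_{s\to\infty}\dim L_\fp(V)^{\eta-s\gamma}.
$$
\end{proposition}
\noindent{\bf Proof.} Since $K\otimes Q$ vanishes on $z$, all these weight
spaces lie in the same level $n$, or they are all zero. By Lemma~\ref{shap} the
left side is $r(x):=\dim I(\Psi^xV)^{\eta+x}$. By (\ref{twist}), $r(x)$ is the
rank of
$$
(\Theta_x(\phi_{ij})):\ (E_n\otimes V_\Sigma)^\eta\longrightarrow
(E_n'\otimes V_\Sigma)^\eta .
$$
This is a map between fixed finite-dimensional spaces, and it is polynomial
in $x$. So $r$ takes its maximal value on a nonempty Zariski open set.

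For $\alpha\in\Sigma$, the vector $f_\alpha$ acts on $E_n\otimes\Psi^xV$ and
on $E_n'\otimes\Psi^xV$ as $f_\alpha\otimes1+1\otimes f_\alpha$. The two
summands commute, the first is nilpotent and the second is invertible. Thus
$f_\alpha$ is bijective on both modules, and therefore on the image
$I(\Psi^xV)$. It follows that the multiplicities of $I(\Psi^xV)$ are constant
along cosets of $Q$. Together with (\ref{twist}) this gives
$$
r(x+y)=\dim I(\Psi^xV)^{\eta+x+y}=r(x)\qquad(y\in Q).
$$
Every coset $x+Q$ is Zariski dense in $K\otimes Q$, so it meets the open set
above. Hence $r$ is constant.

Finally, $(E_n\otimes V)^{\eta-s\gamma}=(E_n\otimes V_\Sigma)^{\eta-s\gamma}$
for large $s$, and $\phi_V$ is the restriction of $\phi_{V_\Sigma}$. For such
$s$,
$$
r(0)=\dim I(V_\Sigma)^{\eta-s\gamma}=\dim I(V)^{\eta-s\gamma}
=\dim L_\fp(V)^{\eta-s\gamma},
$$
as required. \hfill$\square$

\section{Degrees of Highest Weight Modules}

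From now on $\fa=\fa_1\oplus\dots\oplus\fa_k\oplus\fz$, where $\fz$ is the
center and each $\fa_i$ is some $\mathfrak{sl}(m)$ or $\mathfrak{sp}(2m)$,
$m\ge2$, with the standard simple roots. By \cite{F}, no other reductive Lie
algebras have torsion-free modules with finite multiplicities. The components
of a weight $\mu$ are denoted by $\mu^{\fa_i}$ and $\mu^\fz$. As in \cite{G},
$\mu$ is {\it partially finite} if some $\mu^{\fa_i}$ is dominant integral.

Suppose first that $\fa$ is simple, and write
$\mu=\sum_j\mu_j\varepsilon_j=(\mu_1,\dots,\mu_m)$. We define a set of weights
$\Lambda$, a subgroup $W'$ of the Weyl group, a set of roots $\Gamma$, and
numbers $d_0(\mu)$ for $\mu\in\Lambda$.

\smallskip
$\bullet$ Let $\fa=\mathfrak{sl}(m)$, with $\sum_j\mu_j=0$. Then
$\mu\in\Lambda$ means that $\mu_j-\mu_{j+1}\in\Z_{\ge0}$ for $2\le j<m$. The
group $W'$ consists of the permutations of
$\varepsilon_2,\dots,\varepsilon_m$, and
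$\Gamma:=\{\varepsilon_1-\varepsilon_j\mid j\ge2\}$. Let
$\fl\simeq\mathfrak{gl}(m-1)$ be the Levi subalgebra with Weyl group $W'$, and
$F(\mu)$ its simple module of highest weight $\mu$. Put
$d_0(\mu):=\dim F(\mu)$.

\smallskip
$\bullet$ Let $\fa=\mathfrak{sp}(2m)$. Then $\mu\in\Lambda$ means that all
$\mu_j\in\frac12+\Z$ and that $\tilde\mu:=(\mu_1+1,\dots,\mu_m+1)$ is dominant
for $\mathfrak{so}(2m)$. The group $W'$ is the Weyl group of
$\mathfrak{so}(2m)$, and $\Gamma:=\{\varepsilon_i+\varepsilon_j\mid i\le j\}$.
Let $F(\mu)$ be the simple $\mathfrak{so}(2m)$-module of highest weight
$\tilde\mu$. Put $d_0(\mu):=2^{1-m}\dim F(\mu)$.

\smallskip
Let $\kappa$ be a dominant integral weight of $\mathfrak{sl}(m)$, with
$\kappa+\rho=(t_1,\dots,t_m)$. For $0\le l<m$ define $\kappa[l]\in\Lambda$ and
$d(\kappa[l])$ by
$$
\kappa[l]+\rho=(t_{l+1},t_1,\dots,t_l,t_{l+2},\dots,t_m),\qquad
d(\kappa[l]):=\sum_{j=l}^{m-1}(-1)^{j-l}d_0(\kappa[j]).
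$$
For every other $\mu\in\Lambda$, in either type, put $d(\mu):=d_0(\mu)$.

For reductive $\fa$, we let $\mu\in\Lambda$ mean that each $\mu^{\fa_i}$
satisfies the condition above. Then $W'$, $d_0$ and $d$ are the products, and
$\Gamma$ is the union, over the simple factors. For any weight $\mu$ set
$$
N(\mu):=\sum_{w\in W'}\sgn(w)\ch M_\fa(w(\mu+\rho)-\rho).
$$

\begin{lemma}\label{chars}
Let $\fa$ be simple and $\mu\in\Lambda$. If $\fa=\mathfrak{sl}(m)$ and
$\mu=\kappa[l]$, then
$\ch L_\fa(\mu)=\sum_{j=l}^{m-1}(-1)^{j-l}N(\kappa[j])$. Otherwise
$\ch L_\fa(\mu)=N(\mu)$.
\end{lemma}
\noindent{\bf Proof.} In type $C$ we use Weyl's formula for nonintegral weights
(\cite{J}; Theorem 1 in \cite{KW}). It states that if
$\langle\mu+\rho,\alpha^\vee\rangle$ is positive for every positive root
$\alpha$ for which it is an integer, then $\ch L_\fa(\mu)$ is the sum of
$\sgn(w)\ch M_\fa(w(\mu+\rho)-\rho)$ over the group generated by the
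reflections in these roots. For $\mu\in\Lambda$ these are the short positive
roots, the hypothesis holds, and the group is $W'$.

In type $A$, $N(\mu)$ is the character of the parabolic Verma module induced
from $F(\mu)$. Let $L_\fa(\nu)$ be a composition factor of this module. Then
$\nu\in\Lambda$, $\mu_1-\nu_1\in\Z_{\ge0}$, and $\nu+\rho$ is a permutation of
$\mu+\rho=(y_1,\dots,y_m)$. The last $m-1$ entries of $\nu+\rho$ decrease
strictly, so $\nu$ is determined by the first entry. If $y_1-y_2\notin\Z$, or
if $y_1=y_j$ for some $j>1$, that entry must be $y_1$, and the module is
simple.

In the remaining case $\mu=\kappa[l]$ and $\nu=\kappa[j]$ with $j\ge l$. As an
$\fl$-module the parabolic Verma module is ${\rm Sym}(K^{m-1})\otimes F(\mu)$,
where $K^{m-1}$ has the weights $\varepsilon_i-\varepsilon_1$. So Pieri's rule
gives $\nu_{i+1}\le\mu_i$, that is $(\nu+\rho)_{i+1}<(\mu+\rho)_i$, for
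$2\le i<m$. If $j\ge l+2$, this fails at $i=l+2$, where both sides are
$t_{l+2}$. Writing $\chi_l:=\ch L_\fa(\kappa[l])$ and $\chi_m:=0$, we conclude
that $N(\kappa[l])=\chi_l+p_l\chi_{l+1}$ for some integers $p_l$. Weyl's
formula $\chi_0=\sum_l(-1)^lN(\kappa[l])$ forces $p_l=1$ for $l<m-1$, and the
claim follows. \hfill$\square$

\begin{lemma}\label{deg}
Let $\fa$ be reductive as above, and let $\mu\in\Lambda$.

(i) The $\Z$-span $R$ of the characters $\ch L_\fa(\nu)$, $\nu\in\Lambda$, is
also the $\Z$-span of the $N(\nu)$, $\nu\in\Lambda$. It is stable under
multiplication by characters of finite-dimensional $\fa$-modules.

(ii) If $\mu$ is not partially finite, then $f_\alpha$ is injective on
$L_\fa(\mu)$ if and only if $\alpha\in\Gamma$.

(iii) Let $\Sigma\subseteq\Gamma$ and $\eta\in\mu+Q$. For large $s$, the
coefficient of $e^{\eta-s\gamma}$ is $d_0(\mu)$ in $N(\mu)$ and $d(\mu)$ in
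$\ch L_\fa(\mu)$.
\end{lemma}
\noindent{\bf Proof.} By taking outer tensor products we may assume that $\fa$
is simple.

(i) The first claim follows from Lemma~\ref{chars}. If $E$ is
finite-dimensional, then $\ch E$ is $W'$-invariant, and so
$N(\mu)\ch E=\sum_\omega(\dim E^\omega)N(\mu+\omega)$. Each $\omega$ is
integral. Moving $\mu+\omega+\rho$ to the dominant chamber of $W'$ shows that
$N(\mu+\omega)$ is either $0$ or $\pm N(\nu)$ with $\nu\in\Lambda$.

(ii) The elements of $\fa$ that act locally finitely on a module form a
subalgebra (Corollary 2.7 in \cite{F}). For $L_\fa(\mu)$ this subalgebra
contains $\fb_\fa$ and the $f_\alpha$ for simple $\alpha\notin\Gamma$. So it
contains the maximal parabolic subalgebra
$\fq=\fh\oplus\bigoplus_{\alpha\notin\Gamma}Kf_\alpha$. It is not $\fa$,
because $\mu$ is not dominant integral, and hence it is $\fq$. It remains to
note that on a simple module $f_\alpha$ is locally nilpotent or injective,
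since the vectors killed by its powers form a submodule.

(iii) By Lemma~\ref{chars} it suffices to treat $N(\mu)$. Weyl's formula for
$F(\mu)$ gives, in types $A$ and $C$ respectively,
$$
N(\mu)=\frac{\ch F(\mu)}{\prod_{\alpha\in\Gamma}(1-e^{-\alpha})},\qquad\quad
N(\mu)=\frac{e^{\mu-\tilde\mu}\ch F(\mu)}{\prod_j(1-e^{-2\varepsilon_j})}.
$$
In type $A$ we have $\Sigma=\Gamma$, so for large $s$ every weight of $F(\mu)$
contributes its multiplicity to the coefficient.

In type $C$ all coordinates of $\gamma$ are positive, because $\Sigma$ spans
$Q$. So for large $s$ the coefficient is the total multiplicity of the weights
of $F(\mu)$ in one of the $2^{m-1}$ classes of $\tilde\mu+Q$ modulo $2\Z^m$.
Changing the sign of a half-integer changes it by an odd integer. Hence the
even sign changes, which preserve $\ch F(\mu)$, permute these classes
transitively. Each class therefore has total multiplicity
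$2^{1-m}\dim F(\mu)$. \hfill$\square$

\section{The Character Formula}

Fix a weight $\lambda\in\Lambda$ that is not partially finite, a set $\Sigma$
for which $L_\fa(\lambda)$ is $\Sigma$-injective, and
$\sigma\in\lambda+K\otimes Q$. By Lemma~\ref{deg}(ii), the condition on
$\Sigma$ says that $\Sigma\subseteq\Gamma$. Put
$$
S(\mu):=\Psi^{\sigma-\lambda}L_\fa(\mu),\qquad S:=S(\lambda),\qquad
\delta_\mu:=\sum_{\beta\in\sigma-\lambda+\mu+Q}e^\beta .
$$
These parameters include those used in \cite{G}. By \cite{M}, they give all
simple torsion-free $\fa$-modules with finite multiplicities. We do not assume
that $S$ is simple.

Let $a^{\fa_i}_{\nu,\mu}:=[M_{\fa_i}(\nu):L_{\fa_i}(\mu)]$, and define
$b_{\lambda,\nu}$ by
$\ch L(\lambda)=\sum_{\nu\le\lambda}b_{\lambda,\nu}\ch M(\nu)$. Thus the
$b_{\lambda,\nu}$ are entries of the inverse of the matrix of multiplicities
$[M(\nu):L(\mu)]$. We can now state the main theorem of \cite{G}.

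\begin{theorem}\label{main}
One has $\ch L_\fp(S)=\sum_\mu c_{\lambda,\mu}\ch M_\fp(S(\mu))$, where
$c_{\lambda,\mu}=0$ if $\mu$ is partially finite, and otherwise
\begin{equation}\label{coef}
c_{\lambda,\mu}=\sum_{\nu:\ \nu^\fz=\mu^\fz}b_{\lambda,\nu}\,
a^{\fa_1}_{\nu^{\fa_1},\mu^{\fa_1}}\cdots a^{\fa_k}_{\nu^{\fa_k},\mu^{\fa_k}}.
\end{equation}
Only finitely many $\mu$ contribute to each level. Every $\mu$ with
$c_{\lambda,\mu}\ne0$ lies in $\Lambda$ and satisfies
\begin{equation}\label{induced}
\ch M_\fp(S(\mu))=P\,d(\mu^{\fa_1})\cdots d(\mu^{\fa_k})\,\delta_\mu .
\end{equation}
\end{theorem}
\noindent{\bf Proof.} For every $\mu$, let $c'_\mu$ be the right side of
(\ref{coef}). Then $c'_\mu=\sum_\nu b_{\lambda,\nu}[M_\fa(\nu):L_\fa(\mu)]$.
Since $\ch M(\nu)=P\ch M_\fa(\nu)$, we have
\begin{equation}\label{expand}
P^{-1}\ch L(\lambda)=\sum_\nu b_{\lambda,\nu}\ch M_\fa(\nu)
=\sum_\mu c'_\mu\ch L_\fa(\mu).
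\end{equation}
Grade formal sums by the values of the weights on $z$. By Lemma~\ref{deg}(i)
and the linear independence of simple characters, all composition factors of
$E_n\otimes L_\fa(\lambda)$ have highest weights in $\Lambda$. So each
homogeneous component of $\ch L(\lambda)$ lies in $R$. The components of
$P^{-1}$ are integer polynomials in the $\ch E_n$, so each component of
(\ref{expand}) lies in $R$ as well. Hence $c'_\mu\ne0$ only for
$\mu\in\Lambda$, and only for finitely many $\mu$ in each degree.

For a formal sum $\chi=\sum_\eta\chi_\eta e^\eta$ put
$$
T\chi:=\sum_\eta\Big(\lim_{s\to\infty}\chi_{\eta-s\gamma}\Big)
e^{\eta+\sigma-\lambda},
$$
whenever the limits exist. The operation $T$ is additive, preserves degrees,
and commutes with multiplication by each $\ch E_n$. For $\mu\in\Lambda$,
Lemma~\ref{deg}(iii) gives
$$
T\ch L_\fa(\mu)=d(\mu)\,\delta_\mu .
$$
If $\mu$ is partially finite, this is zero, because one of the tensor factors
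$L_{\fa_i}(\mu^{\fa_i})$ is finite-dimensional. Otherwise $L_\fa(\mu)$ is
$\Sigma$-injective by Lemma~\ref{deg}(ii), and $T\ch L_\fa(\mu)=\ch S(\mu)$ by
(\ref{twist}) and (\ref{limit}). This proves (\ref{induced}).

In particular $L_\fa(\lambda)_\Sigma$ has finite multiplicities, so
Proposition~\ref{rank} gives $T\ch L(\lambda)=\ch L_\fp(S)$. Now multiply
(\ref{expand}) by $P$ and apply $T$. Each degree involves only finitely many
terms, so
$$
\ch L_\fp(S)=\sum_\mu c'_\mu\,P\;T\ch L_\fa(\mu)
=\sum_\mu c_{\lambda,\mu}\ch M_\fp(S(\mu)),
$$
which proves the theorem. \hfill$\square$

\medskip
The same argument gives a formula that involves neither the multiplicities
$a^{\fa_i}_{\nu,\mu}$ nor the alternating sums in $d$. For affine Lie algebras
of type $A$, compare \cite{Ka}.

\begin{corollary}
$\ch L_\fp(S)=P\sum_{\nu\in\Lambda}b_{\lambda,\nu}\,d_0(\nu)\,\delta_\nu$.
\end{corollary}
\noindent{\bf Proof.} Each component of (\ref{expand}) is a combination of the
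$N(\nu)$, $\nu\in\Lambda$. The only term of $N(\nu)$ with highest weight in
$\Lambda$ is $\ch M_\fa(\nu)$. So (\ref{expand}) equals
$\sum_{\nu\in\Lambda}b_{\lambda,\nu}N(\nu)$. Multiply by $P$, apply $T$, and
use Lemma~\ref{deg}(iii). \hfill$\square$

\medskip
\noindent{\bf Remark.} In the arXiv text of \cite{G}, the condition
$\nu^\fz=\mu^\fz$ in (\ref{coef}) is left implicit. Formula (\ref{induced}) is
printed there with $d(\lambda^{\fa_i})$ in place of $d(\mu^{\fa_i})$, and with
the factor $1+e^\alpha$ for the even roots too. Both are misprints, since
$\ch M_\fp(S(\mu))=P\ch S(\mu)$ and the multiplicities of $S(\mu)$ equal
$d(\mu)$.

\medskip
\noindent{\bf Remark.} Our hypotheses cover all the superalgebras treated in
\cite{G}, namely $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ with $m\ne n$,
$\mathfrak{psl}(m|m)$, $\mathfrak{osp}(2|2q)$, ${\bf p}(m)$, ${\bf sp}(m)$ and
${\bf W}(n)$. The parabolic subalgebras used there are defined by an integral
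linear form on the root lattice of $\fg$, refined if necessary by the standard
grading. So they come from $\Z$-gradings, and the element $z$ exists except
possibly for $\mathfrak{psl}(m|m)$ and ${\bf sp}(m)$.

When $z$ is missing, adjoin it to $\fg$, $\fa$ and $\fh$, and let it act by
zero on $S$ and $L_\fa(\lambda)$. For simple $V$ the module $L_\fp(V)$ stays
simple over the original $\fg$. Indeed, if $n$ is the largest level occurring
in a vector $v\ne0$, then $0\ne U(\fu)_nv\subseteq V$ by Lemma~\ref{shap}. The
module called $L_\fp(V)$ in \cite{G} is a nonzero quotient of ours, so the two
coincide. Theorem~\ref{main} thus gives its character refined by level.
Restricting the weights to the original Cartan subalgebra gives the ordinary
character, and this can be done term by term whenever the sum stays locally
finite. In these cases the refinement is also what makes the matrix
$([M(\nu):L(\mu)])$ unitriangular: in $\mathfrak{psl}(m|m)$, for example, the
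odd roots of the standard Borel subalgebra add up to zero.

\end{document}
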